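# Uniqueness of conical shrinkers in the $G_2$-Laplacian flow without the gradient hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haskins, Khan and Payne proved that two gradient Laplacian shrinkers which are $C^3$-asymptotic to the same cone are isomorphic near infinity. We prove this with no hypothesis on the soliton vector fields, under $C^0$ convergence, and for a larger class of cones. We show that the germ of the cone at one point determines a complete shrinker up to coverings. We also show that any Laplacian flow of bounded curvature which terminates in such a cone is a shrinker near infinity. Finally, we construct shrinking ends, covered by our theorem, which admit no gradient structure.

## 1. Introduction

A *Laplacian flow* is a smooth family of closed $G_2$-structures with $\partial_t\varphi=\Delta_\varphi\varphi$. A *shrinker* $(M,\varphi,X)$ is a connected 7-manifold with a closed $G_2$-structure and a smooth vector field such that
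$$\Delta_\varphi\varphi=-\tfrac32\varphi+\mathcal L_X\varphi. \tag{1.1}$$
It is *gradient* if $X=\nabla f$. Completeness is assumed only where stated. An *isomorphism* is a diffeomorphism preserving the 3-forms.

Let $\Sigma$ be a closed connected 6-manifold, let $\mathcal C=(0,\infty)\times\Sigma$, and put $\delta_\lambda(r,p)=(\lambda r,p)$. A *cone* is a closed $G_2$-structure $\varphi_C$ on $\mathcal C$ with $\delta_\lambda^*\varphi_C=\lambda^3\varphi_C$. We call it *Riemannian* if its metric is $g_C=dr^2+r^2g_\Sigma$, and *convex* if the $g_C$-Hessian of $r^2$ is positive definite. Riemannian cones are convex, since there $\nabla^2r^2=2g_C$.

An end $V\subset M$ is *$C^k$-asymptotic* to the cone if there is a diffeomorphism $\Phi:\{r>a\}\to V$ with $\lambda^{-3}\delta_\lambda^*\Phi^*\varphi\to\varphi_C$ in $C^k_{\rm loc}$ as $\lambda\to\infty$. For $k=0$ this says only that $|\Phi^*\varphi-\varphi_C|\to0$ at infinity.

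### Previous results

The best previous result known to me is the following. It is also the one quoted in the recent paper [LMZ].

> **Theorem** (Haskins–Khan–Payne [HKP, Theorem 1.1]). Two gradient shrinkers which are $C^3$-asymptotic to the same Riemannian cone are isomorphic near infinity.

It follows work of Wang [W] on mean curvature flow and of Kotschwar–Wang [KW] on gradient Ricci shrinkers with $C^2$ asymptotics.

Kotschwar [K2] later proved that a Ricci flow with quadratic curvature decay which terminates in a Riemannian cone is a gradient shrinker. His Carleman estimates assume $\partial_tg(\nabla r,\cdot)=0$ on the cone. For the Laplacian flow, $\partial_tg(\nabla r,\nabla r)=-\frac23|T|^2$ there, where $T$ is the torsion. So that assumption fails unless the cone is torsion-free.

### New results

**Theorem A (uniqueness).** *For $i=1,2$, let $(M_i,\varphi_i,X_i)$ be a shrinker, not necessarily gradient, with an end $V_i$ that is $C^0$-asymptotic to a convex cone $\mathcal C_i$.*

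*(a) If the cones are the same, there is an isomorphism $\Psi:W_1\to W_2$ between neighbourhoods of infinity $W_i\subset V_i$. If moreover the $M_i$ are complete and the maps $\pi_1(V_i)\to\pi_1(M_i)$ are onto, then $\Psi$ extends to an isomorphism $M_1\to M_2$.*

*(b) Suppose only that some nonempty open subset of $\mathcal C_1$ is isomorphic to an open subset of $\mathcal C_2$. Then the same is true of $V_1$ and $V_2$. If the $M_i$ are complete, their universal covers are isomorphic.*

No growth condition on $X_i$, curvature bound, or rate of convergence is assumed. These are supplied by the next theorem.

Call a manifold *almost Euclidean at infinity* if, for each $x$ outside a compact set, there is a smooth embedding $e_x$ of the Euclidean unit ball with $e_x(0)=x$, and $\sup|e_x^*g-g_{\rm Eucl}|\to0$ as $x\to\infty$. A $C^0$-asymptotically conical end has this property: use normal coordinates for $g_C$.

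**Theorem B (regularity at infinity).** *Let $(E,\varphi,X)$ be a noncompact shrinker with compact nonempty boundary, complete as a metric space. Suppose that $E$ is almost Euclidean at infinity, or that $|\mathrm{Rm}|\to0$ at infinity. Then a neighbourhood of infinity can be identified with $[1,\infty)\times\Sigma'$ so that*
$$X=\tfrac12r\partial_r,\qquad |\nabla_{g'}^k(\varphi-\varphi')|_{g'}\le C_kr^{-2-k}\quad(k\ge0). \tag{1.2}$$
*Here $\varphi'$ is a cone with metric $g'$, and $\Sigma'$ has one component for each end.*

*If $E$ is $C^0$-asymptotic to a cone $\varphi_C$, there is an isomorphism $F$ from $\varphi'$ to $\varphi_C$ with $C^{-1}r\le r\circ F\le Cr$. If $X$ is a gradient, then $\varphi'$ is isomorphic to a Riemannian cone.*

In particular, every gradient shrinking end whose curvature tends to zero has an asymptotic cone and is determined by it.

The soliton equation itself can also be dropped.

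**Theorem C (flows terminating in cones).** *Let $\varphi_C$ be a convex cone. Let $\varphi(t)$ and $\tilde\varphi(t)$ be Laplacian flows of uniformly bounded curvature on $\{r>a\}\times[-t_0,0]$, with $\varphi(0)=\tilde\varphi(0)=\varphi_C$. Then there is a shrinker $(\hat\varphi,\frac12r\partial_r)$, defined near infinity, with the following property. For each $t_1<t_0$ there is $R$ such that*
$$\varphi(t)=\tilde\varphi(t)=(-t)^{3/2}\delta_{1/\sqrt{-t}}^*\,\hat\varphi\quad\text{on }\{r\ge R\}\times[-t_1,0).$$

**Theorem D (non-gradient ends exist).** *There is a shrinker on $\{|x|>1\}\subset\mathbb R^7$, $C^0$-asymptotic to a convex cone, whose 3-form does not satisfy (1.1) with a gradient vector field on any neighbourhood of infinity.*

The examples in Theorem D are ends only, and their cones are not claimed to be Riemannian. I do not know whether convexity can be dropped from Theorems A and C.

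### Method and credit

The reduction to backward uniqueness is from [W, KW, HKP]. The use of a PDE–ODE system is from [K1], and the rescaling argument in Theorem C is from [K2].

Following Escauriaza–Seregin–Šverák [ESS], the papers [KW, HKP, K2] use two Carleman estimates, the first of which gives Gaussian decay. We use one. Its weight is a truncated, time-convex variant of a weight in [ESS, KW]. Because the weight is bounded, no preliminary decay is needed, and it involves no soliton potential.

The other new ingredient is a point-selection argument that controls $X$ and the curvature simultaneously. The barrier step in Theorem B follows an idea of Munteanu–Wang [MW]. Theorem D uses the DeTurck gauge of Bryant–Xu [BX].

## 2. Preliminaries

Write $\psi=\star\varphi$ and $\Delta=\operatorname{tr}\nabla^2$. The symbol $*$ denotes linear combinations of contractions, which may involve $g$ and $\varphi$. The following formulas are in [Br], [LW1] and [LW2, §§2, 4]. For a closed $G_2$-structure,
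$$\nabla_i\varphi_{jkl}=T_i{}^m\psi_{mjkl},\quad d^*\varphi=-2T\in\Omega^2_{14},\quad \mathrm{Scal}=-|T|^2,\quad \nabla T=\mathrm{Rm}*\varphi+T*T. \tag{2.1}$$
Also $\Delta_\varphi\varphi=i_\varphi(h)$, where $i_\varphi(h)$ is the action of $h$ on $\varphi$ as a derivation and
$$h_{ij}=-R_{ij}-\tfrac13|T|^2g_{ij}-2T_i{}^kT_{kj}.$$
Thus $|T|^2+|\nabla T|+|h|\le C|\mathrm{Rm}|$.

Along the flow, $\partial_tg=2h$ and
$$(\partial_t-\Delta)\mathrm{Rm}=\mathrm{Rm}*\mathrm{Rm}+\mathrm{Rm}*T*T+\nabla(\nabla T*T).$$
Substituting (2.1) gives
$$(\partial_t-\Delta)\mathrm{Rm}=T*\nabla\mathrm{Rm}+\mathrm{Rm}*\mathrm{Rm}+\mathrm{Rm}*T*T+T*T*T*T, \tag{2.2}$$
and hence
$$(\partial_t-\Delta)|\mathrm{Rm}|^2\le C_1|\mathrm{Rm}|^3. \tag{2.3}$$

We use two theorems of Lotay and Wei.

* **Local Shi estimates** [LW1, §4]. Suppose $|\mathrm{Rm}|+|\nabla T|\le K$ on $B\times[0,s]$, where $B$ is a relatively compact $g(0)$-ball of radius $\rho$. Then $|\nabla^k\mathrm{Rm}|\le C(k,K,\rho,s)$ on the concentric ball of half the radius, for $t\in[s/2,s]$. By (2.1), a bound on $\mathrm{Rm}$ suffices.
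* **Analyticity** [LW2, Theorem 1.1 and Corollary 1.2]. Every non-initial time slice of a possibly incomplete Laplacian flow is real analytic in its normal coordinates. So is every soliton.

If $\theta_s$ is the local flow of the vector field $X$ of a shrinker, then
$$\varphi(t)=(-t)^{3/2}\theta_{-\log(-t)}^*\varphi \tag{2.4}$$
is a Laplacian flow wherever it is defined. In particular,
$$\mathcal L_Xg=g+2h. \tag{2.5}$$
If $X=\nabla f$, then $\nabla^2f=\frac12g+h$. Comparing (1.1) with $\mathcal L_X\varphi=\nabla_X\varphi+i_\varphi(\nabla^2f)$ gives $\nabla_X\varphi=0$. This is the known identity
$$\nabla f\lrcorner\,T=0. \tag{2.6}$$

## 3. A Carleman inequality

Let $P=\partial_\tau+\Delta$. Norms, derivatives and volumes in this section are those of $g(\tau)$.

**Lemma 3.1.** *Let $g(\tau)$, $0\le\tau\le\ell$, be a smooth family of metrics on a 7-manifold $N$. Let $H\ge1$ and $\zeta$ be smooth functions on $N$. Assume that*
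$$|\mathrm{Rm}|+|\partial_\tau g|+|\nabla\partial_\tau g|\le K,\qquad |\nabla\zeta|+|\nabla^2\zeta|+|\Delta^2\zeta|\le K,$$
$$\nabla^2H\ge-Kg,\qquad |\nabla H|+|\Delta^2H|\le KH.$$
*Put $w=(1-\tau/\ell)^2H-\zeta$. There are $\ell_0,C_0>0$, depending only on $K$ and the tensor type, with the following property. If $\ell\le\ell_0$, then every smooth tensor field $U$ with compact support in $N\times[0,\ell]$ satisfies*
$$\begin{aligned}\iint e^{2w}(|U|^2+|\nabla U|^2)\le{}& C_0\ell\iint e^{2w}|PU|^2\\&+C_0\int_{\tau=\ell}e^{-2\zeta}(|U|^2+|\nabla U|^2)+C_0\int_{\tau=0}H^2e^{2w}|U|^2.\end{aligned} \tag{3.1}$$
*Compact support may be replaced by these assumptions: $H,U,\nabla U,PU$ are bounded, $e^{-2\zeta}$ is integrable, and $\operatorname{supp}U\cap\{\zeta\le j\}$ is compact for every $j$.*

*Proof.* Assume $\ell\le1$. Let $D_\tau=\partial_\tau+(\partial_\tau g)*$ be the metric-compatible time derivative. Then
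$$[D_\tau,\nabla]V=\partial_\tau g*\nabla V+\nabla\partial_\tau g*V.$$
Put $V=e^wU$, $\omega=1-\tau/\ell$, and
$$q=|\nabla w|^2-w_\tau=|\nabla w|^2+2\omega H/\ell\ge0.$$
Then $e^w(D_\tau+\Delta)U=\mathcal SV+\mathcal AV$, where
$$\mathcal S=\Delta+q,\qquad \mathcal A=D_\tau-2\nabla_{\nabla w}-\Delta w.$$

Work at a fixed time. Write $\simeq$ for equality up to an error of at most $C\int(|\nabla V|^2+(1+q)|V|^2)$. Integration by parts gives
$$2\int\langle\mathcal SV,D_\tau V\rangle\simeq\mathcal E'(\tau)-\int q_\tau|V|^2,\qquad \mathcal E:=\int(q|V|^2-|\nabla V|^2),$$
and
$$-2\int\langle\mathcal SV,2\nabla_{\nabla w}V+(\Delta w)V\rangle\simeq\int4\nabla^i\nabla^jw\,\langle\nabla_iV,\nabla_jV\rangle+\int\big(2\langle\nabla q,\nabla w\rangle-\Delta^2w\big)|V|^2.$$
The errors in the first formula come from $[D_\tau,\nabla]$ and the variation of the volume form. The error in the second is the commutator term $\mathrm{Rm}*\nabla w*V*\nabla V$.

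Next,
$$-q_\tau+2\langle\nabla q,\nabla w\rangle=w_{\tau\tau}-4\langle\nabla w,\nabla w_\tau\rangle+(4\nabla^2w+\partial_\tau g)(\nabla w,\nabla w).$$
Our hypotheses give $\nabla^2w\ge-2Kg$ and $|\Delta^2w|\le2KH$. Also $w_{\tau\tau}=2H/\ell^2$, and
$$-4\langle\nabla w,\nabla w_\tau\rangle=\frac{8\omega}{\ell}\langle\omega^2\nabla H-\nabla\zeta,\nabla H\rangle\ge\frac4\ell|\nabla w|^2-\frac{16K^2}{\ell}H.$$

Set $\mu=1/(8\ell)$. Since $|\mathcal SV+\mu V|^2\ge0$,
$$\int|\mathcal SV|^2\ge2\mu\int(|\nabla V|^2-q|V|^2)-\mu^2\int|V|^2.$$
Adding these estimates and discarding $|\mathcal AV|^2$, we obtain
$$\begin{aligned}\int|\mathcal SV+\mathcal AV|^2\ge\mathcal E'&+\Big(\frac1{4\ell}-C\Big)\int|\nabla V|^2+\Big(\frac3\ell-C\Big)\int|\nabla w|^2|V|^2\\&+\Big(\frac1{\ell^2}-\frac C\ell\Big)\int H|V|^2.\end{aligned}$$
Now $e^{2w}|\nabla U|^2\le2|\nabla V|^2+2|\nabla w|^2|V|^2$ and $|(D_\tau+\Delta)U|^2\le2|PU|^2+C|U|^2$. For small $\ell$ it follows that
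$$2\int e^{2w}|PU|^2\ge\mathcal E'+\frac1{16\ell}\int e^{2w}(|U|^2+|\nabla U|^2).$$
Integrate in $\tau$. At $\tau=\ell$ we have $w=-\zeta$ and $-\mathcal E\le\int|\nabla V|^2$. At $\tau=0$ we have $\mathcal E\le\int q|V|^2$ and $q\le CH^2/\ell$. This proves (3.1).

For the last assertion, multiply $U$ by a fixed cutoff function of $\zeta-j$. These cutoffs have uniformly bounded gradient and Laplacian, so dominated convergence applies as $j\to\infty$. ∎

## 4. Backward uniqueness and the proof of Theorem C

Call a flow on $\{r\ge a\}\times[-t_0,0]$, with $a\ge1$, *tame* if every $|\nabla^k\mathrm{Rm}|$ is bounded. By (2.1) and (2.2), all space-time derivatives of $T$, $h$ and $\mathrm{Rm}$ are then bounded.

Suppose also that $\varphi(0)=\varphi_C$. Integration in time shows that $g(t)$ is uniformly equivalent to $g_C$. It also shows that the difference of connections $\Gamma(t)-\Gamma_C$ is bounded, together with each of its covariant derivatives.

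**Proposition 4.1.** *Let $\varphi(t)$ and $\tilde\varphi(t)$ be tame flows on $\{r\ge a\}\times[-t_0,0]$ in a convex cone or in its universal cover. Suppose that $\varphi(0)=\tilde\varphi(0)=\varphi_C$, and that the first flow satisfies*
$$|\nabla h|\le Cr^{-3/2}. \tag{4.1}$$
*Then for each $t_1<t_0$ the flows agree on $\{r\ge R\}\times[-t_1,0]$. The radius $R$ depends only on the cone, $a$, $t_0$, $t_1$ and the assumed bounds.*

*Proof.* **Step 1: the system.** Put $A=\Gamma-\tilde\Gamma$ and
$$\mathbf X=(\mathrm{Rm}-\widetilde{\mathrm{Rm}},\ \nabla\mathrm{Rm}-\tilde\nabla\widetilde{\mathrm{Rm}}),\qquad \mathbf Y=(\varphi-\tilde\varphi,\ T-\tilde T,\ A,\ \nabla A).$$
The tensors $\mathbf X,\nabla\mathbf X,\mathbf Y$ are bounded and vanish at $t=0$. With $\tau=-t$, we claim that
$$|P\mathbf X|+|\partial_\tau\mathbf Y|\le C(|\mathbf X|+|\nabla\mathbf X|+|\mathbf Y|). \tag{4.2}$$

Let $J=(\varphi,T,\mathrm{Rm},\nabla\mathrm{Rm},\nabla^2\mathrm{Rm})$. By Section 2, each of
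$$g^{-1},\quad\partial_t\varphi,\quad\partial_tT,\quad\partial_t\Gamma,\quad\nabla\partial_t\Gamma,\quad(\partial_t-\Delta)\mathrm{Rm},\quad(\partial_t-\Delta)\nabla\mathrm{Rm}$$
is a universal smooth pointwise function of $J$. For $\partial_tT$, differentiate the first identity of (2.1) in time.

In $g_C$-orthonormal frames, $J$ and $\tilde J$ stay in a compact subset of the domain of these functions. So the difference between any of these tensors and its counterpart for $\tilde\varphi$ is at most $C|J-\tilde J|$. This is bounded by the right side of (4.2), because
$$\nabla^2\mathrm{Rm}-\tilde\nabla^2\widetilde{\mathrm{Rm}}=\nabla(\nabla\mathrm{Rm}-\tilde\nabla\widetilde{\mathrm{Rm}})+A*\tilde\nabla\widetilde{\mathrm{Rm}}.$$

It remains to note that
$$\partial_t\nabla A=(\nabla\partial_t\Gamma-\tilde\nabla\partial_t\tilde\Gamma)+A*\partial_t\Gamma+A*\partial_t\tilde\Gamma,$$
and that, for $Z=\widetilde{\mathrm{Rm}}$ or $Z=\tilde\nabla\widetilde{\mathrm{Rm}}$,
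$$|(\Delta-\tilde\Delta)Z|\le C(|g^{-1}-\tilde g^{-1}|+|A|+|\nabla A|).$$
This proves (4.2).

**Step 2: the weights.** On the cone,
$$\nabla^2r^\beta=\tfrac\beta2r^{\beta-2}\big(\nabla^2r^2-2(2-\beta)\,dr\otimes dr\big).$$
By convexity, homogeneity and compactness of $\Sigma$, we can fix $\beta\in(1,2)$ such that $b=r^\beta$ has $g_C$-Hessian at least $cr^{\beta-2}g_C$, with $c>0$. By (4.1), $|\Gamma(t)-\Gamma_C|\le Cr^{-3/2}$. Hence there is $R_0>a$ such that $b$ is $g(t)$-convex on $\{r\ge R_0\}$ for every $t$. Also $|\nabla^kb|\le C_kb$.

Fix a smooth nondecreasing $\Theta$ with $\Theta(s)=s$ for $s\le1$ and $\Theta$ constant for $s\ge2$. For $\alpha\ge1$ set
$$L=\alpha^{\beta/(2-\beta)},\qquad H=\alpha L\,\Theta(b/L).$$
Then $H\ge1$ is bounded, and $H=\alpha b$ on $\{b\le L\}$. On $\{b\le2L\}$ we have $|\nabla^kH|\le C_k\alpha b\le2C_kH$, and elsewhere $H$ is constant. Moreover,
$$\nabla^2H=\alpha\Theta'\,\nabla^2b+\alpha L^{-1}\Theta''\,db\otimes db\ge-C\alpha L^{1-2/\beta}g=-Cg.$$
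So $H$ satisfies the hypotheses of Lemma 3.1 with $K$ independent of $\alpha$.

On the cone itself take $\zeta=r$. On the universal cover take $\zeta=r+\zeta_0$. Here $\zeta_0\ge0$ is a smooth proper function on $\tilde\Sigma$ with bounded derivatives of each positive order and with $e^{-\zeta_0}$ integrable. Since $\tilde\Sigma$ has bounded geometry, a smoothing of a large multiple of a distance function will do.

**Step 3: vanishing.** Let $\chi(r)$ vanish near $R_0$ and equal $1$ for $r\ge R_0+1$. On $N=\{r>R_0\}$ put $U=\chi\mathbf X$ and $W=\chi\mathbf Y$. By (4.2),
$$|PU|+|\partial_\tau W|\le C(|U|+|\nabla U|+|W|)+C\,\mathbf 1_{\{r\le R_0+1\}}. \tag{4.3}$$
Since $W=0$ at $\tau=0$ and $w$ is nonincreasing in $\tau$, we have $e^w|W|\le C\int_0^\tau e^w|\partial_\tau W|$. Therefore
$$\iint e^{2w}|W|^2\le C\ell^2\iint e^{2w}|\partial_\tau W|^2. \tag{4.4}$$

The integral $I=\iint e^{2w}(|U|^2+|\nabla U|^2+|W|^2)$ over $N\times[0,\ell]$ is finite. For large $\alpha$, (3.1), (4.3) and (4.4) give
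$$I\le C\ell I+Ce^{2\alpha(R_0+1)^\beta},$$
with $C$ independent of $\alpha$ and $\ell$. Fix $\ell\le\min(\ell_0,t_0-t_1)$ with $C\ell\le\frac12$, and absorb the first term.

Let $R_1=4(R_0+1)$. On any compact subset of $\{r\ge R_1\}\times[0,\ell/2]$, for large $\alpha$,
$$w\ge4^{\beta-1}\alpha(R_0+1)^\beta-\zeta.$$
Since $\beta>1$, letting $\alpha\to\infty$ forces $\mathbf X=0$ and $\mathbf Y=0$ there.

Now repeat the argument from time $\tau=\ell/2$, with $R_1$ in place of $R_0$ and the same $\ell$. Finitely many repetitions cover $[0,t_1]$. ∎

The same inequality shows that (4.1) is automatic for a short time.

**Lemma 4.2.** *A tame flow on $\{r\ge a\}\subset\mathcal C$ with $\varphi(0)=\varphi_C$ satisfies (4.1) on $[-s,0]$ for some $s>0$.*

*Proof.* Embed $\Sigma$ in a unit sphere, and extend homogeneously to $\iota:\mathcal C\to\mathbb R^m$ with $|\iota|=r$. For $x_0$ with $\rho=r(x_0)$ large, put
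$$\zeta=\big(1+|\iota-\iota(x_0)|^2\big)^{1/2},\qquad H=2\log\rho.$$
These satisfy the hypotheses of Lemma 3.1 uniformly in $x_0$. We have $\zeta\ge|r-\rho|$, so $\rho/r\le1+\zeta$. Also $\operatorname{vol}\{\zeta\le j\}\le Cj^7$. Consequently
$$\int e^{-2\zeta}\le C,\qquad \int r^{-4}e^{-2\zeta}\le C\rho^{-4}.$$

Let $U=\chi\,\mathrm{Rm}$, where $\chi(r)$ vanishes near $a$ and equals $1$ for $r\ge a+1$. By (2.2),
$$|PU|\le C(|U|+|\nabla U|)+C\mathbf 1_{\{r\le a+1\}}.$$
At $\tau=0$ we have $|U|\le Cr^{-2}$. For a small $\ell$ independent of $x_0$, (3.1) gives
$$\iint e^{2w}|U|^2\le C\rho^4e^{-2\rho}+C+C(\log\rho)^2\le C(\log\rho)^2.$$

Let $B$ be the unit $g_C$-ball about $x_0$. On $B\times[0,\ell/20]$ we have $e^w\ge c\rho^{1.805}$. So the $L^2$ norm of $\mathrm{Rm}$ on this set is at most $C\rho^{-1.8}$.

All space-time derivatives of $\mathrm{Rm}$ are bounded. Interpolation therefore gives $\|\mathrm{Rm}\|_{C^1}\le C_\epsilon\|\mathrm{Rm}\|_{L^2}^{1-\epsilon}$ on this set, for every $\epsilon\in(0,1)$. Hence $|\mathrm{Rm}|+|\nabla\mathrm{Rm}|\le C\rho^{-3/2}$ there, and (4.1) follows from (2.1). ∎

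**Proof of Theorem C.** Increase $a$ and decrease $t_0$ slightly. By the Shi estimates, both flows are then tame. By Lemma 4.2, $\varphi(t)$ satisfies (4.1) on $[-2s,0]$ for some $0<s\le t_0/8$.

For $1\le\lambda\le2$, the flows $\lambda^{-3}\delta_\lambda^*\varphi(\lambda^2t)$ are uniformly tame on this interval and terminate in $\varphi_C$. Proposition 4.1 gives one radius $R'$ such that
$$\varphi(t)=\lambda^{-3}\delta_\lambda^*\varphi(\lambda^2t)\quad\text{on }\{r\ge R'\}\times[-s,0],\qquad 1\le\lambda\le2.$$

Put $\hat\varphi=s^{-3/2}\delta_{\sqrt s}^*\varphi(-s)$. Iterating the last identity gives
$$\varphi(t)=\hat\varphi(t):=(-t)^{3/2}\delta_{1/\sqrt{-t}}^*\hat\varphi\quad\text{on }\{r\ge R'\}\times[-s,0).$$
Differentiating in $t$ shows that $(\hat\varphi,\frac12r\partial_r)$ is a shrinker.

With $\kappa^2=t_0/s$, we have $\hat\varphi(t)=\kappa^3\delta_{1/\kappa}^*\varphi(t/\kappa^2)$ on $\{r\ge\kappa R'\}\times[-t_0,0)$. So $\hat\varphi(t)$ terminates in $\varphi_C$, is tame, and satisfies (4.1) on the whole interval $[-t_0,0]$. Apply Proposition 4.1 to compare it with $\varphi(t)$ and with $\tilde\varphi(t)$. ∎

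## 5. Proof of Theorem B

Let $d=\operatorname{dist}(\cdot,\partial E)$, a proper Lipschitz function. Along an orbit of $X$ in the interior of $E$, the first variation formula and (2.5) give, for almost every $s$,
$$\frac{\mathrm d}{\mathrm ds}\,d(\theta_sx)=\langle X,\gamma'(0)\rangle+\int_\gamma\Big(\tfrac12+h(\gamma',\gamma')\Big). \tag{5.1}$$
Here $\gamma$ is a shortest unit-speed geodesic from $\partial E$ to $\theta_sx$.

**Step 1: if $E$ is almost Euclidean at infinity, then $|\mathrm{Rm}|\to0$.** We first show that the following is impossible.

> $(\ast)$ There are points $x_j\to\infty$, radii $s_j\in(0,1]$ and constants $c,C>0$ such that $s_j^2|\mathrm{Rm}|(x_j)\ge c$, the flow $\theta_s$ is defined on $B(x_j,s_j)$ for $-cs_j^2\le s\le0$, and $s_j^2|\mathrm{Rm}|\le C$ along these orbits.

Given $(\ast)$, the flow (2.4) exists on $B(x_j,s_j)\times[-1-cs_j^2,-1]$ with curvature at most $Cs_j^{-2}$. By the Shi estimates, the metrics $s_j^{-2}g$ have uniformly bounded curvature derivatives on balls of a fixed radius about $x_j$.

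These balls are almost Euclidean, hence noncollapsed. So a subsequence of slightly smaller balls converges smoothly in the Cheeger–Gromov sense. They also converge to a Euclidean ball in the Lipschitz sense, so the smooth limit is flat. This contradicts $s_j^2|\mathrm{Rm}|(x_j)\ge c$.

Now define the continuous nondecreasing functions
$$K(\rho)=\max\Big\{1,\max_{d\le\rho}|\mathrm{Rm}|\Big\},\qquad m(\rho)=1+\max_{\partial E}|X|+\int_0^\rho K.$$
By (5.1), $|\frac{\mathrm d}{\mathrm ds}d|\le c_1m(d)$ along orbits, with $c_1$ universal. Thus
$$\Big|\frac{\mathrm d}{\mathrm ds}\log m(d)\Big|\le c_1K(d). \tag{5.2}$$
An orbit continues to exist as long as $m(d)$ stays in a compact subinterval of $(m(0),\infty)$.

Suppose that $K$ is unbounded. For large $j$, let $\rho_j$ be the least radius with $K(\rho_j)=4^j$. Choose $x_j$ with $d(x_j)=\rho_j$ and $|\mathrm{Rm}|(x_j)=4^j$, and put $m_j=m(\rho_j)$.

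We have $\rho_{j+1}-\rho_j\le4^{-j}m_{j+1}$ and $\rho_j\to\infty$. So the sequence $3^{-j}m_j$ is unbounded. Taking the indices at which it sets a new record, we find infinitely many $j$ with
$$m_{j+1}\ge3m_j\qquad\text{and}\qquad m_{j+1}\ge3^j.$$
Since $m'\le4^{j+1}$ on $[0,\rho_{j+1}]$, for large such $j$ and all $y\in B(x_j,2^{-j})$,
$$m(\rho_j-1)\le m(d(y))\le m_j+2^{j+2}\le\tfrac12m_{j+1}.$$

As long as the orbit of $y$ stays in $\{d\le\rho_{j+1}\}$ and $|s|\le4^{-j}/(8c_1)$, (5.2) shows that $m(d)$ changes by a factor of at most $e^{1/2}<2$. So in this time the orbit reaches neither $\{d=\rho_{j+1}\}$ nor $\partial E$, and $|\mathrm{Rm}|\le4^{j+1}$ along it. This is $(\ast)$ with $s_j=2^{-j}$, a contradiction.

Hence $K$ is bounded. By (5.2), orbits starting far out exist for $|s|\le1$. If $|\mathrm{Rm}|$ did not tend to zero, $(\ast)$ would hold with $s_j=1$. This completes Step 1.

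From now on we use only that $|\mathrm{Rm}|\to0$.

**Step 2: coordinates.** By (5.1), there is $\rho_0>0$ such that $\frac14d\le\frac{\mathrm d}{\mathrm ds}d\le d$ along orbits in $\{d\ge\rho_0\}$. In this region forward orbits exist for all time, and backward orbits reach $\{d=\rho_0\}$ in finite time.

Choose a smooth $\chi:E\to[0,1]$ equal to $0$ on $\{d\le\rho_0+1\}$ and to $1$ on $\{d\ge\rho_0+2\}$. Let $\sigma(x)$ be the integral of $\chi(\theta_sx)$ over the backward orbit from $x$ to $\{d=\rho_0\}$. Then $\sigma$ is smooth, because the integrand vanishes near the lower limit. It tends to infinity at infinity, and $X\sigma=\chi$.

Subtract a large constant from $\sigma$, so that $X\sigma=1$ on $\{\sigma\ge0\}$. Then $\Sigma'=\{\sigma=0\}$ is a closed hypersurface, and the flow identifies $\{\sigma\ge0\}$ with $[0,\infty)\times\Sigma'$. With $r=e^{\sigma/2}$ we have $X=\frac12r\partial_r$.

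**Step 3: quadratic decay.** The Shi estimates for (2.4) on $-2\le t\le-1$ show that $\nabla h$ is bounded. We have
$$\mathcal L_Xg=g+o(1),\qquad \mathcal L_X\,\mathrm d\sigma=0,\qquad \mathcal L_X\nabla^2\sigma=\nabla h*\nabla\sigma.$$
So, for large $\sigma$,
$$X|\nabla\sigma|^2\le-\tfrac12|\nabla\sigma|^2,\qquad X|\nabla^2\sigma|^2\le-|\nabla^2\sigma|^2+C|\nabla\sigma|^2.$$
Integrating along orbits gives $|\nabla\sigma|+|\nabla^2\sigma|\le Ce^{-\sigma/4}$.

Put $u=|\mathrm{Rm}|^2$ and $\mathcal D=\Delta-X-2+C_1|\mathrm{Rm}|$. Inequality (2.3) for the flow (2.4) at $t=-1$ says that $\mathcal Du\ge0$. The zeroth-order coefficient of $\mathcal D$ is negative near infinity, and
$$\mathcal De^{-k\sigma}=\big(k-2+C_1|\mathrm{Rm}|+O(e^{-\sigma/4})\big)e^{-k\sigma}.$$
In particular $\mathcal De^{-\sigma}<0$ near infinity. Since $u\to0$, the maximum principle gives $u\le Ce^{-\sigma}$. With this bound,
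$$\mathcal D\big(e^{-2\sigma}-e^{-17\sigma/8}\big)=-\tfrac18e^{-17\sigma/8}+O(e^{-9\sigma/4})<0$$
near infinity. A second application gives $u\le Ce^{-2\sigma}$, that is, $|\mathrm{Rm}|\le Cr^{-2}$.

**Step 4: the cone.** In our coordinates the flow (2.4) is
$$\varphi(t)=\lambda^{-3}\delta_\lambda^*\varphi,\qquad\lambda=(-t)^{-1/2},$$
defined on $\{r\ge\sqrt{-t}\}$. Its curvature is at most $Cr^{-2}$.

The Shi estimates and integration in time show that it extends smoothly to $t=0$ on $\mathcal C'=(0,\infty)\times\Sigma'$. The limit $\varphi'$ is a closed $G_2$-structure, since the metrics stay locally uniformly equivalent. It satisfies $\delta_\lambda^*\varphi'=\lambda^3\varphi'$.

On $\{1\le r\le2\}$ we have $\|\varphi(t)-\varphi'\|_{C^k}\le C_k|t|$ for small $|t|$. Rescaling gives (1.2), and also
$$|\nabla^k\mathrm{Rm}|_{g(t)}\le C_kr^{-2-k}\quad\text{on }\{r\ge1\}\times[-1,0]. \tag{5.3}$$

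If $X$ is a gradient, then $g(t)(X,\cdot)$ is closed for all $t<0$, and hence so is $g'(X,\cdot)$. Together with $\mathcal L_Xg'=g'$, this gives $\nabla^{g'}X=\frac12\mathrm{Id}$. Then $\varrho=2|X|_{g'}$ satisfies $\varrho\nabla\varrho=2X$ and $|\nabla\varrho|=1$. So $g'$ is a Riemannian cone with radial function $\varrho$.

**Step 5: identifying the cone.** Suppose that $E$ is $C^0$-asymptotic to $(\mathcal C,\varphi_C)$. The two parametrizations of the end give a diffeomorphism $G$ between neighbourhoods of infinity in $\mathcal C'$ and $\mathcal C$, with $|G^*\varphi_C-\varphi'|\to0$.

Both $G$ and $G^{-1}$ have bounded differential near infinity. Integrating along rays gives $C^{-1}r\le r\circ G\le Cr$ there.

The maps $G_\lambda=\delta_\lambda^{-1}G\delta_\lambda$ satisfy the same inequality, and $G_\lambda^*\varphi_C\to\varphi'$ locally uniformly. So the local Lipschitz constants of $G_\lambda$ and $G_\lambda^{-1}$ tend to $1$. By Arzelà–Ascoli, along a subsequence they converge locally uniformly to mutually inverse $1$-Lipschitz maps $F$ and $F^{-1}$. By the Myers–Steenrod theorem, $F$ is a smooth isometry.

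Jacobian minors of uniformly Lipschitz, uniformly convergent maps converge weakly. Hence $G_\lambda^*\varphi_C\to F^*\varphi_C$ as distributions, and so $F^*\varphi_C=\varphi'$. ∎

## 6. Proof of Theorem A

Apply Theorem B to a closed subend of $V_i$, and transport the flow of Step 4 by the isomorphism $F_i$. This gives a Laplacian flow $\varphi_i(t)$ on $\{r\ge a\}\times[-1,0]$ in $\mathcal C_i$ which terminates in $\varphi_{C_i}$. By (5.3), it is tame and satisfies (4.1). Moreover,
$$\varphi_i(-\tfrac14)=\tfrac18\,\Xi_i^*\varphi_i,\qquad \Xi_i=\delta_2\circ F_i^{-1}, \tag{6.1}$$
where $\Xi_i$ is viewed as a diffeomorphism onto a neighbourhood of infinity in $V_i$.

**Part (a), local statement.** By Proposition 4.1, the two flows agree on some $\{r>R\}$ at $t=-\frac14$. By (6.1), we may take $W_i=\Xi_i(\{r>R\})$ and $\Psi=\Xi_2\Xi_1^{-1}$.

**Part (b), local statement.** Near infinity each cone is the final slice of a Laplacian flow, so it is real analytic there. By dilation it is analytic everywhere. Hence either both cones are flat or neither is.

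Suppose both are flat. By (2.1) they are torsion-free, so they are static Laplacian flows. Proposition 4.1 gives $\varphi_i(-\frac14)=\varphi_{C_i}$ near infinity. Both shrinkers are then locally isomorphic to flat $\mathbb R^7$ near infinity.

Suppose neither is flat. By analyticity, at each point some $\nabla^j\mathrm{Rm}$ is nonzero. By compactness of the links, there is $k$ such that
$$\kappa=\sum_{j=0}^k|\nabla^j\mathrm{Rm}|^{1/(j+2)}$$
is positive on both cones. This function is homogeneous of degree $-1$, so it is comparable to $1/r$. It is also preserved by local isometries.

Continue the given local isomorphism analytically along a compact path in $\mathcal C_1$. Since $\kappa$ is preserved, the image path stays in a fixed compact subset of $\mathcal C_2$. Normal coordinates therefore extend the map in steps of a uniform size, and the continuation reaches the end of the path. The same holds for the inverse map.

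By the monodromy theorem we obtain an isomorphism $\tilde F:\tilde{\mathcal C}_1\to\tilde{\mathcal C}_2$ of the universal covers, with $r\circ\tilde F$ comparable to $r$. Apply Proposition 4.1 on $\tilde{\mathcal C}_1$ to the lifted flows $\varphi_1(t)$ and $\tilde F^*\varphi_2(t)$. They agree for large $r$ at $t=-\frac14$. By (6.1), $V_1$ and $V_2$ have isomorphic nonempty open subsets.

**Global statements.** An isometry between connected open subsets of complete, simply connected, analytic Riemannian manifolds extends to a global isometry [KN, Chapter VI, Corollary 6.4]. So if the $M_i$ are complete, a lift of a germ of our local isomorphism extends to an isometry $\tilde\Psi:\tilde M_1\to\tilde M_2$. It preserves the 3-forms by analyticity. This finishes (b).

In case (a), let $p_i:\tilde M_i\to M_i$ be the covering maps. The hypothesis on fundamental groups makes $p_1^{-1}(W_1)$ connected, so $p_2\tilde\Psi=\Psi p_1$ on all of it. Hence $p_2\tilde\Psi$ is invariant under deck transformations on this set, and therefore everywhere. It descends to an extension of $\Psi$. The same argument for $\Psi^{-1}$ provides the inverse. ∎

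## 7. Proof of Theorem D

Let $\varphi_0$ be the flat structure on $\mathbb R^7$, with dual form $\psi_0$. Write $r=|x|$ and $n=x/r$. In this section $d^*$, the type projections $\pi_k$ and $\Delta_0=\sum\partial_i^2$ are Euclidean. Put $\mathsf L=\Delta_0-\frac12x\cdot\partial$, acting on components.

**The equation.** Let $\varphi=\varphi_0+u$ with $u$ closed and small, and let $\eta=d^*_\varphi\varphi=-2T$. By the variation formula for $\star_\varphi\varphi$ [Br, §6], the linearization of $\eta$ is
$$\eta'(u)=d^*\big(\tfrac43\pi_1+\pi_7-\pi_{27}\big)u=-d^*u+\tfrac73d^*\pi_1u+2d^*\pi_7u.$$

Write $\pi_7u=W\lrcorner\psi_0$. The form $d^*\pi_1u$ lies in $\Omega^2_7=\{Y\lrcorner\varphi_0\}$. The form $d^*\pi_7u=\pm\star(dW^\flat\wedge\varphi_0)$ is a constant multiple of $dW^\flat$ modulo $\Omega^2_7$. Therefore
$$\eta'(u)=-d^*u-V(u)\lrcorner\varphi_0+c\,dW^\flat, \tag{7.1}$$
where the vector field $V(u)$ is linear in $\partial u$ with constant coefficients. It follows that
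$$\Delta_\varphi\varphi+\mathcal L_{V(u)}\varphi=\Delta_0u+Q(u),\qquad Q(u)=d\big(a(u)\,\partial u\big),$$
with $a$ smooth and $a(0)=0$. Since $\mathcal L_x\varphi=3\varphi+x\cdot\partial u$, equation (1.1) with $X=\frac12x-V(u)$ becomes
$$\mathsf Lu=-Q(u). \tag{7.2}$$

**A linear solution.** Fix a constant nonzero $\omega\in\Lambda^2_{14}$. Choose a smooth radial function $b$ on $\mathbb R^7$ with
$$b=r-6r^{-1}-12r^{-3}-24r^{-5}\qquad(r\ge1).$$
Since $(\mathsf L+\frac12)r^k=k(k+5)r^{k-2}+\frac{1-k}2r^k$, we have $(\mathsf L+\frac12)b=0$ for $r\ge1$. So $u_1=d(b\omega)$ satisfies $\mathsf Lu_1=0$ there.

We compute $\eta'(u_1)$. For closed $u$, the form $\eta'(u)$ is coclosed and lies in $\Omega^2_{14}$, by linearizing the same properties of $\eta$.

Let $u=d\beta$ with $\beta\in\Omega^2_{14}$. Then $W^\flat$ is a constant multiple of $d^*\beta$, because $\mathbf 7$ occurs once in $\mathbf 7\otimes\mathbf{14}$. Applying $\pi_{14}$ to (7.1) gives
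$$\eta'(d\beta)=\Delta_0\beta+c'\pi_{14}dd^*\beta$$
for a universal constant $c'$. We have the algebraic identity
$$\xi\lrcorner\pi_{14}(\xi\wedge\alpha)=\tfrac23\big(|\xi|^2\alpha-\langle\xi,\alpha\rangle\xi\big). \tag{7.3}$$
It shows that $0=d^*\eta'(d\beta)=(1-\frac23c')\Delta_0d^*\beta$ for every $\beta$. Hence $c'=\frac32$.

For $\beta=b\omega$ and $p=b'/r$, this gives
$$\eta'(u_1)=(4p+rp')\,\omega-\tfrac32rp'\,\pi_{14}\big(n\wedge(n\lrcorner\omega)\big).$$
Using (7.3) again,
$$x\lrcorner\,\eta'(u_1)=4b'(r)\,n\lrcorner\omega. \tag{7.4}$$

**A right inverse.** Let $\langle x\rangle=(1+r^2)^{1/2}$, and define
$$\|f\|_0=\sup_x\langle x\rangle^{3/2}\|f\|_{C^{1/2}(B(x,1))},\qquad \|u\|_2=\sup\big(|u|+\langle x\rangle|\partial u|\big)+\|\partial^2u\|_0.$$
Then $\|u_1\|_2<\infty$.

Let $\bar f$ denote the mean of $f$ for the Gaussian weight $e^{-r^2/4}$. The semigroup generated by $\mathsf L$ is
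$$P_sf(x)=\big(e^{(1-e^{-s})\Delta_0}f\big)(e^{-s/2}x).$$
It preserves means and closedness. The heat kernel gives, for $k=1,2,3$,
$$|\partial^kP_sf(x)|\le Ce^{-ks/2}\min(s,1)^{1/4-k/2}\langle e^{-s/2}x\rangle^{-3/2}\|f\|_0.$$
If $\bar f=0$, the case $k=1$ and the direct bound on $P_sf$ also give
$$|P_sf(x)|\le C\min\big\{e^{-s/2}\langle x\rangle,\ \langle e^{-s/2}x\rangle^{-3/2}\big\}\|f\|_0.$$

Integrate these bounds in $s$. For the Hölder seminorm of the second derivatives, split the integral at $s=|x-x'|^2$. We find that, when $\bar f=0$, the form $\mathsf Gf=\int_0^\infty P_sf\,ds$ satisfies
$$\mathsf L\mathsf Gf=-f,\qquad\|\mathsf Gf\|_2\le C\|f\|_0.$$

To remove the mean, let $\chi\ge0$ be a nonzero smooth radial function supported in the unit ball. For a constant 3-form $\gamma$ put $\mathsf E\gamma=d(\chi\,x\lrcorner\gamma)$. Integration by parts shows that its mean is a fixed positive multiple of $\gamma$. Scale $\chi$ so that $\overline{\mathsf E\gamma}=\gamma$.

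**The nonlinear solution.** For small $u$ and $v$,
$$\|Q(u)-Q(v)\|_0\le C(\|u\|_2+\|v\|_2)\|u-v\|_2.$$
So for small $\epsilon>0$ the map
$$u\mapsto\epsilon u_1+\mathsf G\big(Q(u)-\mathsf E\,\overline{Q(u)}\big)$$
is a contraction of the set of closed forms with $\|u\|_2\le2\epsilon\|u_1\|_2$. Its fixed point satisfies $\|u-\epsilon u_1\|_2\le C\epsilon^2$. It solves (7.2) on $\{r>1\}$, where it is smooth by elliptic regularity. Thus $\varphi=\varphi_0+u$ is a shrinker there.

**Its cone.** The componentwise rescaling $v(x,t)=u(x/\sqrt{-t})$ solves $\partial_tv=\Delta_0v+Q(v)$ on $\{r>1\}\times[-1,0)$. It satisfies
$$|v|+r|\partial v|\le C\epsilon,\qquad |\partial_tv|\le C|t|^{-1/4}.$$
So $v$ solves a strongly parabolic system in divergence form whose coefficients are Hölder continuous up to $t=0$. Interior Schauder estimates show that $v$ converges locally smoothly as $t\to0$.

The limit $u_\infty$ is closed, and its components are homogeneous of degree $0$. Also $|u-u_\infty|\to0$ at infinity, and $|u_\infty|+r|\partial u_\infty|\le C\epsilon$. Hence $\varphi$ is $C^0$-asymptotic to the cone $\varphi_0+u_\infty$. On this cone $\nabla^2r^2=2g_{\rm Eucl}+O(\epsilon)$, so it is convex.

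**It is not gradient.** Suppose that (1.1) holds near infinity with the vector field $Y=\nabla f$. By (2.5), $\nabla Y=\frac12\mathrm{Id}+o(1)$. The Christoffel symbols of $g_\varphi$ are at most $C\epsilon/r$. So $Z=Y-x/2$ satisfies, for large $r$,
$$|\partial_rZ|\le C\epsilon(1+|Z|/r).$$
Integrating along rays gives $\limsup_{r\to\infty}|Z|/r\le C\epsilon$, with $C$ independent of $f$ and $\epsilon$.

We also have $\eta=\epsilon\eta'(u_1)+O(\epsilon^2/r)$ and $|\eta|\le C\epsilon/r$. By (2.6) and (7.4), for large $r$,
$$0=Y\lrcorner\,\eta=2\epsilon\,b'(r)\,n\lrcorner\omega+O(\epsilon^2).$$
Since $b'\to1$ and $\omega\ne0$, this is impossible for small $\epsilon$. ∎
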